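\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\reals{{\mathbb R}}
\def\complex{{\mathbb C}}
\def\scriptf{{\mathcal F}}
\def\scriptb{{\mathcal B}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Off-diagonal decay and analyticity]
{Off-diagonal Decay of Bergman Kernels: \\ A Short Proof of a Theorem of Christ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns what the decay of Bergman kernels reveals about the regularity of a metric.
Let $L$ be a holomorphic line bundle over a compact complex manifold, with a smooth Hermitian metric $\phi$
of positive curvature. Fix a smooth volume form, and let $B_\lambda(z,z')$ be the kernel of the orthogonal projection
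onto the holomorphic sections of $L^\lambda$.

When the data are real analytic and $z,z'$ stay a fixed distance apart,
\begin{equation}\label{eq:expdecay}
|B_\lambda(z,z')|=O(e^{-c\lambda})\quad\text{as }\lambda\to\infty
\end{equation}
for some $c>0$. See \cite{hezarixu} and its references for precise asymptotics near the diagonal.
For smooth data, Christ proved the bound $O(e^{-A\sqrt{\lambda\log\lambda}})$ for every $A$ \cite{christupper},
and gave examples showing that no better rate holds in general \cite{christslow}.

Zelditch conjectured that \eqref{eq:expdecay} forces $\phi$ to be real analytic, even if it is known only
along a subsequence. Christ \cite{christ} proved this for weights on $\complex^d$ that are invariant under
imaginary translations. His proof rests on a solvability theorem for the divergence equation with
weights of the unfavorable convexity, developed for the purpose, together with elliptic regularity and
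H\"ormander's estimates for $\bar\partial$. We know of no other proof.

We prove Christ's theorem without solving any differential equation.
The part of his argument that needs those tools is replaced by the reproducing property, applied to a Gaussian,
and an elementary estimate of a convolution. The proof is self-contained apart from textbook facts.
It depends on the translation invariance, and makes no claim about the conjecture in general.

\section{The framework}

Write points of $\complex^d$ as $z=x+iy$ with $x,y\in\reals^d$.
Let $\phi\in C^\infty(\reals^d)$ be real-valued, and assume that for some $M<\infty$,
\begin{equation}\label{eq:hessian}
M^{-1}|v|^2\le \sum_{j,l=1}^d\frac{\partial^2\phi}{\partial x_j\partial x_l}(x)\,v_jv_l\le M|v|^2
\qquad(x,v\in\reals^d).
\end{equation}
Extend $\phi$ to $\complex^d$ by $\phi(x+iy)=\phi(x)$. For real $\lambda>0$, let $H_\lambda$
be the Hilbert space of entire functions with
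\[
\norm{f}^2=\iint |f(x+iy)|^2e^{-2\lambda\phi(x)}\,dx\,dy<\infty .
\]
Its reproducing kernel $K_\lambda$ satisfies $K_\lambda(\cdot,z')\in H_\lambda$,
$K_\lambda(z',z)=\overline{K_\lambda(z,z')}$, and
\begin{equation}\label{eq:reproduce}
f(z')=\iint K_\lambda(z',x+iy)\,f(x+iy)\,e^{-2\lambda\phi(x)}\,dx\,dy\qquad(f\in H_\lambda).
\end{equation}
Here $L^\lambda$ is the trivial bundle, with norm $e^{-\lambda\phi(z)}|\cdot|$ on the fiber over $z$.
The Bergman kernel $B_\lambda(z,z')$ is multiplication by $K_\lambda(z,z')e^{-2\lambda\phi(z')}$, regarded as a map from
the fiber over $z'$ to the fiber over $z$. Its norm is
\[
|B_\lambda(z,z')|=|K_\lambda(z,z')|\,e^{-\lambda\phi(z)-\lambda\phi(z')}.
\]

\begin{theorem}[{Christ \cite[Theorem 2.1]{christ}}]\label{thm:main}
Let $\phi$ be as above and let $U\subset\complex^d$ be open. Assume that to every $\delta>0$ there correspond
a constant $c>0$ and a sequence $\lambda_\nu\to\infty$ such that, for all large $\nu$,
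\[
|B_{\lambda_\nu}(z,z')|\le e^{-c\lambda_\nu}\quad\text{whenever $z,z'\in U$ and $|z-z'|\ge\delta$.}
\]
Then $\phi$ is real analytic in $U$.
\end{theorem}

The proof needs less than is assumed. To obtain analyticity near a point $z_0$, it uses a single
value of $\delta$, and only the pairs $(z_0,z_0+iy)$ with $\delta\le|y|\le3\delta$.
This agrees with Zelditch's observation \cite{zelditch} that exponential decay is automatic for points with
different real parts.

\section{Outline}

The central object is the entire function
\begin{equation}\label{eq:F}
\scriptf_\lambda(\xi)=\int_{\reals^d}e^{2\lambda(\xi\cdot x-\phi(x))}\,dx,\qquad\xi\in\complex^d.
\end{equation}
There are two steps. First, decay of the kernel implies that $\scriptf_\lambda$ has no zeros in a complex
ball independent of $\lambda$. Second, a normal families argument shows that the Legendre transform of $\phi$,
and therefore $\phi$, is analytic. The function $\scriptf_\lambda$ and this plan are due to
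Christ \cite{christslow,christ}. What is new here is the proof of the first step.

The following motivation is not used in the proof.
With the base point at the origin, put $k(y)=K_\lambda(0,-iy)$. The classical Fourier representation of Bergman kernels on tubes
says that the Fourier transform of $k$ is $1/\scriptf_\lambda$; see \cite{koranyi}, and \cite{berndtsson,zelditch}
for weighted spaces. If $k$ decayed like $e^{-c\lambda|y|}$ at infinity, then $1/\scriptf_\lambda$ would extend
holomorphically to a fixed neighborhood of $\reals^d$, and the first step would be done.
The difficulty is that the hypothesis says nothing about large $y$.

To get around this we use a convolution equation $k*p=q$, where $q$ is a Gaussian, $|p|\le Cq$,
and $\widehat p=\scriptf_\lambda\widehat q$. Since $p$ is concentrated near the origin and $k$ is small on a shell,
discarding all of $k$ outside the inner boundary of the shell causes only an exponentially small error in this equation.
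The truncated kernel has an entire Fourier transform, which is an approximate reciprocal of $\scriptf_\lambda$
on a complex ball. Hence $\scriptf_\lambda$ cannot vanish there.
The use of Gaussians as holomorphic cutoffs is a standard device of analytic microlocal analysis \cite{sjostrand}.

In the second step we take roots of $\scriptf_\lambda$, as in the Yang--Lee theory of phase transitions
\cite{yanglee,simon}. This makes the absence of zeros sufficient, so that neither the quantitative lower bound for
$|\scriptf_\lambda|$ nor the stationary phase expansion in \cite{christ} is required.

\section{Notation and normalization}

The product $z\cdot w=\sum_j z_jw_j$ is complex bilinear. Integrals are over $\reals^d$ unless otherwise indicated.
From now on $\lambda\ge1$, and $C$ denotes constants independent of $\lambda$ and of the variables $x,y,z,t,\xi$.

Fix $z_0=x_0+iy_0\in U$. It suffices to prove that $\phi$ is analytic near $x_0$.
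Let $\ell(z)=\phi(x_0)+\nabla\phi(x_0)\cdot z$. The map $f\mapsto e^{-\lambda\ell}f(z_0+\cdot)$ is unitary from $H_\lambda$
onto the corresponding space for the weight $\phi(x_0+x)-\ell(x)$. The Bergman kernel for that weight
therefore has norm $|B_\lambda(z_0+z,z_0+z')|$ at $(z,z')$. So we may assume that
\[
z_0=0,\qquad\phi(0)=0,\qquad\nabla\phi(0)=0.
\]
By \eqref{eq:hessian} there are then constants $\eps,b>0$ with
\begin{equation}\label{eq:quadratic}
4\eps|x|^2\le\phi(x)\le b|x|^2\qquad(x\in\reals^d).
\end{equation}

The Fourier transform is normalized by
\[
\widehat f(\xi)=\int f(y)\,e^{-i\lambda\xi\cdot y}\,dy,\qquad\xi\in\complex^d.
\]
It will be applied only to functions for which the integral converges absolutely at every $\xi\in\complex^d$.

\section{Preparations}

Suppressing the dependence on $\lambda$, define
\[
g(z)=K_\lambda(0,\bar z),\qquad k(y)=g(iy).
\]
The function $g$ is entire, and $|k(y)|=|B_\lambda(0,-iy)|$ because $\phi(0)=0$.

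\begin{lemma}\label{lemma:bound}
For all $x,y\in\reals^d$ we have $|g(x+iy)|\le C\lambda^de^{2b\lambda|x|^2}$. In particular, $|k(y)|\le C\lambda^d$.
\end{lemma}

\begin{proof}
On the ball of radius $\lambda^{-1/2}$ about $x+iy$, \eqref{eq:quadratic} gives $2\lambda\phi\le4b\lambda|x|^2+4b$.
The mean value inequality on this ball therefore yields
\[
|f(x+iy)|\le C\lambda^{d/2}e^{2b\lambda|x|^2}\norm{f}\qquad(f\in H_\lambda).
\]
For $f=K_\lambda(\cdot,0)$ we have $\norm{f}^2=f(0)\le C\lambda^{d/2}\norm{f}$, so $\norm{f}\le C\lambda^{d/2}$.
Since $|g(z)|=|f(\bar z)|$, the lemma follows.
\end{proof}

Next let $G(z)=e^{\eps\lambda z\cdot z}$, and for $y\in\reals^d$ define
\[
q(y)=G(iy)=e^{-\eps\lambda|y|^2},\qquad p(y)=\int G(2x+iy)\,e^{-2\lambda\phi(x)}\,dx.
\]
By \eqref{eq:quadratic},
\begin{equation}\label{eq:majorant}
|G(2x+iy)|\,e^{-2\lambda\phi(x)}\le e^{-4\eps\lambda|x|^2}q(y),
\qquad\text{and so}\qquad|p|\le Cq.
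\end{equation}
The Gaussian $q$ has Fourier transform
\begin{equation}\label{eq:qhat}
\widehat q(\xi)=(\pi/\eps\lambda)^{d/2}e^{-\lambda\xi\cdot\xi/4\eps}.
\end{equation}

\begin{lemma}\label{lemma:identities}
We have $k*p=q$ on $\reals^d$, and $\widehat p=\scriptf_\lambda\,\widehat q$ on $\complex^d$.
\end{lemma}

Each identity comes from one shift of contour. The details are in \S\ref{section:identities}.

\section{Absence of resonances}

The next proposition is the only place where decay of the kernel is used.

\begin{proposition}\label{prop:zerofree}
Given $\delta,c>0$, there exist $r>0$ and $\lambda_0\ge1$ with the following property.
If $\lambda\ge\lambda_0$ and
\begin{equation}\label{eq:shell}
|k(y)|\le e^{-c\lambda}\quad\text{for }\delta\le|y|\le3\delta,
\end{equation}
then $\scriptf_\lambda(\xi)\ne0$ for all $\xi\in\complex^d$ with $|\xi|<r$.
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $\delta$ and $c$. Let $k_0$ equal $k$ on $\{|y|\le\delta\}$ and $0$ elsewhere.
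By Lemma~\ref{lemma:identities}, the error made in replacing $k$ by $k_0$ has two expressions:
\[
E=(k-k_0)*p=q-k_0*p.
\]
We estimate $E(t)$ by the first for small $t$ and by the second for large $t$,
using $|k|\le C\lambda^d$ and $|p|\le Cq$.

Suppose that $|t|\le2\delta$. In $E(t)=\int_{|y|>\delta}k(y)p(t-y)\,dy$, either $|y|\le3\delta$, so that
\eqref{eq:shell} applies, or else $|t-y|>\delta$. Hence
\[
|E(t)|\le Ce^{-c\lambda}+C\lambda^d\int_{|s|>\delta}q(s)\,ds
\le Ce^{-c\lambda}+C\lambda^de^{-\eps\delta^2\lambda/2}.
\]
Suppose that $|t|>2\delta$. Then $|t-y|\ge|t|/2$ on the support of $k_0$, and $|t|^2\ge2\delta^2+\delta|t|$. Hence
\[
|E(t)|\le q(t)+C\lambda^dq(t/2)\le C\lambda^de^{-\eps\delta^2\lambda/2}\,e^{-\eps\delta\lambda|t|/4}.
\]
Fix $\sigma>0$ with $(1+2\delta)\sigma<\min(c,\eps\delta^2/2)$, which also ensures that $\sigma<\eps\delta/4$.
The two cases together give
\[
|E(t)|\le Ce^{-\sigma\lambda(1+|t|)}\qquad(t\in\reals^d).
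\]
Consequently $|\widehat E(\xi)|\le Ce^{-\sigma\lambda}$ for all complex $\xi$ with $|\xi|\le\sigma/2$.

On the other hand, $k_0$ is bounded with compact support, so Lemma~\ref{lemma:identities} gives
\[
\widehat E=\widehat q-\widehat{k_0}\,\widehat p=\widehat q\,\big(1-\widehat{k_0}\,\scriptf_\lambda\big)
\quad\text{on }\complex^d.
\]
Set $r=\min(\sigma/2,\sqrt{2\eps\sigma})$. For $|\xi|<r$, \eqref{eq:qhat} shows that
$|\widehat q(\xi)|\ge(\pi/\eps\lambda)^{d/2}e^{-\sigma\lambda/2}$, and therefore
\[
\big|1-\widehat{k_0}(\xi)\,\scriptf_\lambda(\xi)\big|\le C\lambda^{d/2}e^{-\sigma\lambda/2}.
\]
The right-hand side is less than $1$ for large $\lambda$, and then $\scriptf_\lambda(\xi)\ne0$.
\end{proof}

\section{Conclusion of the proof}

Choose $\delta>0$ such that $\{|z|\le3\delta\}\subset U$, and take $c$ and $(\lambda_\nu)$ from the hypothesis of
Theorem~\ref{thm:main}. Then \eqref{eq:shell} holds with $\lambda=\lambda_\nu$ for all large $\nu$.
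After finitely many terms are discarded, Proposition~\ref{prop:zerofree} provides a ball
$\scriptb=\{\xi\in\complex^d:|\xi|<r\}$ in which no $\scriptf_{\lambda_\nu}$ vanishes.

\begin{lemma}\label{lemma:legendre}
The Legendre transform $u(\xi)=\max_{x\in\reals^d}(\xi\cdot x-\phi(x))$ is real analytic in $\scriptb\cap\reals^d$.
\end{lemma}

\begin{proof}
The ball $\scriptb$ is simply connected, and $\scriptf_{\lambda_\nu}>0$ on the connected set $\scriptb\cap\reals^d$.
So there is a holomorphic branch $h_\nu$ of $\scriptf_{\lambda_\nu}^{1/(2\lambda_\nu)}$ in $\scriptb$
that is positive on $\scriptb\cap\reals^d$. With $W(x)=e^{r|x|-\phi(x)}$, the definition \eqref{eq:F} gives
\[
|h_\nu(\xi)|\le\norm{W}_{L^{2\lambda_\nu}}\le\max\big(\norm{W}_{L^1},\norm{W}_{L^\infty}\big)<\infty
\qquad(\xi\in\scriptb).
\]
By Montel's theorem, a subsequence of $(h_\nu)$ converges to a holomorphic function $h$ in $\scriptb$.
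For real $\xi\in\scriptb$, the function $w(x)=e^{\xi\cdot x-\phi(x)}$ belongs to $L^1\cap L^\infty$, so
\[
h_\nu(\xi)=\norm{w}_{L^{2\lambda_\nu}}\longrightarrow\norm{w}_{L^\infty}=e^{u(\xi)}.
\]
Thus $h$ is positive on $\scriptb\cap\reals^d$, and $u=\log h$ there.
\end{proof}

Finally, let $x$ be so close to $0$ that $\nabla\phi(x)\in\scriptb$. We have $u(\xi)-\xi\cdot x\ge-\phi(x)$ for all real $\xi$,
with equality at $\xi=\nabla\phi(x)$ because $\phi$ is convex. The gradient in $\xi$ vanishes at this minimum, so
\[
\nabla u(\nabla\phi(x))=x.
\]
By the chain rule, $\nabla^2u(0)$ is invertible. The analytic inverse function theorem gives $\nabla u$
a real analytic local inverse at $0$, which must coincide with $\nabla\phi$ near $0$.
Hence $\phi$ is real analytic near $0$. Theorem~\ref{thm:main} is now reduced to Lemma~\ref{lemma:identities}.

\section{Proof of Lemma~\ref{lemma:identities}}\label{section:identities}

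Suppose that $\psi$ is entire on $\complex^d$ and that $\psi(y+is)$ has Gaussian decay in $y\in\reals^d$,
uniformly for $s$ in bounded subsets of $\reals^d$. Cauchy's theorem, applied in one variable at a time, gives
\begin{equation}\label{eq:shift}
\int\psi(y)\,dy=\int\psi(y+is)\,dy\qquad(s\in\reals^d).
\end{equation}

Fix $t\in\reals^d$. By \eqref{eq:quadratic}, the function $G(\cdot+it)$ belongs to $H_\lambda$.
The reproducing formula \eqref{eq:reproduce} at $z'=0$, which converges absolutely by the Cauchy--Schwarz inequality, reads
\[
q(t)=\int\Big(\int g(x-iy)\,G(x+iy+it)\,dy\Big)e^{-2\lambda\phi(x)}\,dx.
\]
For fixed $x$ the inner integrand is an entire function of $y$, and it has the decay required in \eqref{eq:shift}
by Lemma~\ref{lemma:bound}. Replacing $y$ by $y-ix$, and then $y$ by $-y$, turns the inner integral into
\[
\int g(-iy)\,G(2x+iy+it)\,dy=\int k(y)\,G\big(2x+i(t-y)\big)\,dy.
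\]
Since $k$ is bounded, \eqref{eq:majorant} allows us to integrate first in $x$. The result is
$q(t)=\int k(y)\,p(t-y)\,dy$, which is the first identity.

Now fix $\xi\in\complex^d$. Replacing $y$ by $y+2ix$, as \eqref{eq:shift} permits, gives
\[
\int G(2x+iy)\,e^{-i\lambda\xi\cdot y}\,dy=e^{2\lambda\xi\cdot x}\,\widehat q(\xi).
\]
Multiply by $e^{-2\lambda\phi(x)}$ and integrate in $x$. By \eqref{eq:majorant} and Fubini's theorem,
the left-hand side becomes $\widehat p(\xi)$, while the right-hand side becomes $\scriptf_\lambda(\xi)\,\widehat q(\xi)$.
This proves Lemma~\ref{lemma:identities}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{berndtsson}
B.~Berndtsson, \emph{Bergman kernels for Paley--Wiener spaces and Nazarov's proof of the Bourgain--Milman theorem},
arXiv:2008.00837.

\bibitem{christslow}
M.~Christ, \emph{Slow off-diagonal decay for Szeg\H{o} kernels associated to smooth Hermitian line bundles},
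Harmonic analysis at Mount Holyoke, Contemp. Math. 320, Amer. Math. Soc., 2003, 77--89.

\bibitem{christupper}
M.~Christ, \emph{Upper bounds for Bergman kernels associated to positive line bundles with smooth Hermitian metrics},
arXiv:1308.0062.

\bibitem{christ}
M.~Christ, \emph{Off-diagonal decay of Bergman kernels: On a conjecture of Zelditch}, arXiv:1308.5644.

\bibitem{hezarixu}
H.~Hezari and H.~Xu, \emph{On a property of Bergman kernels when the K\"ahler potential is analytic}, arXiv:1912.11478.

\bibitem{koranyi}
A.~Kor\'anyi, \emph{The Bergman kernel function for tubes over convex cones}, Pacific J. Math. 12 (1962), 1355--1359.

\bibitem{simon}
B.~Simon, \emph{The strong Gauss Lucas theorem and analyticity of correlation functions via the Lee--Yang theorem},
arXiv:2111.00650.

\bibitem{sjostrand}
J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

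\bibitem{yanglee}
C.~N.~Yang and T.~D.~Lee, \emph{Statistical theory of equations of state and phase transitions. I. Theory of condensation},
Phys. Rev. 87 (1952), 404--409.

\bibitem{zelditch}
S.~Zelditch, \emph{Off-diagonal decay of toric Bergman kernels}, Lett. Math. Phys. 106 (2016); arXiv:1603.08281.

\end{thebibliography}

\end{document}
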